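\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[The elliptic trilogarithm without lattice sums]{The elliptic trilogarithm and Mahler measures without lattice sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Samart's formulas expressing the Mahler measures of three families of $K3$ surfaces by elliptic trilogarithms. The distribution relation moves every torsion point to the origin, where one differentiation produces the Eisenstein series of weight four. The proof also shows that two of the formulas fail on bounded parts of their stated ranges, and it gives the exact corrections.
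\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Let $\Li_m(z)=\sum_{n\geq1}z^n/n^m$. For $|z|\leq 1$ put
\begin{align*}
\LL_3(z)&=\Re\Bigl(\Li_3(z)-\log|z|\Li_2(z)+\tfrac13\log^2|z|\Li_1(z)\Bigr),\\
J_3(z)&=\log^2|z|\log|1-z|,
\end{align*}
with the values at $z=1$ given by continuity. Bloch \cite{Bloch} obtained the elliptic dilogarithm by averaging over $q^{\ZZ}$, and the same construction applies to these functions. Let $E\cong\CC/(\ZZ+\ZZ\tau)$ and $q=e^{2\pi i\tau}$, and represent a point $u$ of $E$ by $x=e^{2\pi iu}$ with $|q|<|x|\leq1$. The \emph{elliptic trilogarithm} and its companion \cite[\S10]{ZG} are
\begin{align*}
\LL^E_{3,1}(x)&=\sum_{n\geq0}\LL_3(q^nx)+\sum_{n\geq1}\LL_3(q^nx^{-1}),\\
\LL^E_{3,2}(x)&=\sum_{n\geq0}J_3(q^nx)+\sum_{n\geq1}J_3(q^nx^{-1})+\frac{\log^2|x|\log^2|qx^{-1}|}{4\log|q|}.
\end{align*}
Both are extended linearly to divisors.

The Mahler measure $m(P)$ of a Laurent polynomial $P$ is the mean of $\log|P|$ over the unit torus. Following work of Rodriguez Villegas \cite{RV} and Bertin \cite{Bertin}, Rogers \cite{Rogers} found $q$-expansions, valid for large $s$, of
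\begin{align*}
n_2(s)&=2m\bigl((x+x^{-1})(y+y^{-1})(z+z^{-1})+s^{1/2}\bigr),\\
n_3(s)&=m\bigl((x+x^{-1})^2(y+y^{-1})^2(1+z)^3z^{-2}-s\bigr),\\
n_4(s)&=4m\bigl(x^4+y^4+z^4+1+s^{1/4}xyz\bigr).
\end{align*}
Samart \cite[Thm.~1.2]{Samart}, in the main result of his paper, expressed $n_t(s)$ by elliptic trilogarithms at torsion points for $s\in I_t$, where
\[
I_2=(-\infty,0)\cup(64,\infty),\qquad I_3=[108,\infty),\qquad I_4=(-\infty,0)\cup[256,\infty).
\]
As stated, that result is false for $n_3$ when $108\leq s<128$ and for $n_4$ when $-16<s<0$. We prove it for all other $s\in I_t$, and we determine the error on these two intervals.

To describe the error, let $A=2\cos\theta_1$ and $B=2\cos\theta_2$, and write $\langle\,\cdot\,\rangle$ for the mean over $\theta_1,\theta_2\in[0,2\pi]$. For $s\in I_3$ and $AB\neq0$, let $z_1$ be the least positive root of $A^2B^2(1+z)^3=sz^2$. For $s\in I_4$, let $k=s^{1/4}$ and $\rho=-\frac k2\bigl(1+\sqrt{1-4AB/k^2}\bigr)$, with the principal square root. Put
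\[
\delta_2(s)=0,\qquad \delta_3(s)=\langle\log^+z_1\rangle,\qquad
\delta_4(s)=4\Bigl\langle\log^+\frac{\max(|A|,|B|)}{|\rho|}\Bigr\rangle .
\]

The formulas depend on a choice of $\tau$, and we make the choices used in Samart's proof. In (i) and (iii) below the period lattice of $dx/y$ is $\ZZ\omega_1+\ZZ i\omega_2$ with $\omega_1,\omega_2>0$, and $\tau=i\omega_2/\omega_1$. In (ii) we take
\begin{equation}\label{E:tau}
\tau=i\sqrt3\,\frac{Z_3(27/r^3)}{Z_3(1-27/r^3)},\qquad\text{where}\quad Z_t(\alpha)={}_2F_1\bigl(\tfrac1t,1-\tfrac1t;1;\alpha\bigr).
\end{equation}
We check in Section~\ref{Sec:MM} that this is a period ratio of the curve.

\begin{theorem}\label{T:Main}
\begin{enumerate}
\item[(i)] Let $s\in I_2$ and $r=\sqrt{s/(s-64)}$. On $E_s:y^2=(x-1)(x^2-r^2)$ take $P=(-r,0)$ and $Q=(r,0)$. Then
\[
n_2(s)=\frac{8}{3\pi^2}\bigl(6\LL^{E_s}_{3,1}-\LL^{E_s}_{3,2}\bigr)((P)-(Q)).
\]
\item[(ii)] Let $s\geq108$ and $r=\sqrt[3]{(s+\sqrt{s(s-108)})/2}$. On $F_s:x^3+y^3+1-rxy=0$ let $O,P,Q$ correspond to $0,1/3,\tau/3$. Then
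\begin{align*}
n_3(s)-\delta_3(s)=\frac{3}{4\pi^2}\bigl(&15\LL^{F_s}_{3,1}((Q)-3(P)-6(P+Q))\\
&+\LL^{F_s}_{3,2}(3(P)+6(P+Q)-7(Q)-2(O))\bigr).
\end{align*}
Here $\delta_3(s)=0$ for $s\geq128$, and $\delta_3(s)>0$ for $108\leq s<128$.
\item[(iii)] Let $s\in I_4$ and $r=\sqrt{(1+\sqrt{1-256/s})/2}$. On $G_s:y^2=(x-1)(x^2-r^2)$ let $P,Q$ correspond to $\tau/2,3/4$. If $s\geq256$, then
\begin{align*}
n_4(s)&=\frac{16}{9\pi^2}\bigl(15\LL^{G_s}_{3,1}(2(P)-(2Q)+2(P+2Q))\\
&\qquad+\LL^{G_s}_{3,2}(4(Q)-5(P)+2(2Q)+4(P+Q)-5(P+2Q))\bigr).
\end{align*}
If $s<0$, then
\begin{align*}
n_4(s)&-\delta_4(s)=\frac{8}{9\pi^2}\bigl(30\LL^{G_s}_{3,1}(2(2Q)-(P+2Q)+2(P))\\
&\qquad+\LL^{G_s}_{3,2}(5(P+2Q)+8(Q)+8(P+Q)-11(2Q)-10(P))\bigr).
\end{align*}
Here $\delta_4(s)=0$ for $s\leq-16$, and $\delta_4(s)>0$ for $-16<s<0$.
\end{enumerate}
\end{theorem}

Samart's proof converts both sides into Eisenstein--Kronecker series. On the left he applies Bertin's Fourier method to the expansions of Rogers \cite[Prop.~2.1]{SamartII}. On the right he passes through Zagier's functions $D_{a,b}$ and their Fourier expansions \cite{Zagier}. He then matches the double series by a separate rearrangement in each of five cases.

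We need none of these three steps. Every divisor in the theorem is, up to symmetry, a combination of finite subgroups, so only the values of $\LL^E_{3,j}$ at the origin matter. These always occur in the combination $6\LL^E_{3,1}-\LL^E_{3,2}$, and the polylogarithms in it cancel after one differentiation. Section~\ref{Sec:elltrilog} carries this out, and Section~\ref{Sec:MM} compares the result with the Mahler measures. The only results we quote are classical identities for elliptic and hypergeometric functions.

Several of the ideas have earlier sources. For large $s$, Proposition~\ref{P:Mahler} and its proof by differentiation are due to Rogers \cite[Thm.~2.3]{Rogers}. Guillera and Rogers \cite{GR} compared $q$-series for two-variable Mahler measures directly with elliptic dilogarithms. Distribution relations for elliptic polylogarithms are standard, and elliptic trilogarithms appear as Eichler integrals of weight four Eisenstein series in \cite{BKV}. That a Mahler measure can differ from its analytic continuation is stressed in \cite{RV,Fei}, and the bound $128$ already accompanies the hypergeometric formula for $n_3$ in \cite{SamartII}. Zheng extended the Eisenstein--Kronecker formula for $n_4$ along paths certified by interval arithmetic \cite{ZhengII}, and found numerically that it fails at $s=81$ \cite{ZhengI}.

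\section{The functions $\LL^E_{3,1}$ and $\LL^E_{3,2}$ on finite subgroups}\label{Sec:elltrilog}

From now on $\tau=iv$ with $v>0$. We write $q=e^{-2\pi v}$ and $p=e^{-2\pi/v}$, and define two functions of $p\in(0,1)$ by
\[
g_1(p)=\sum_{n\in\ZZ}\LL_3(q^{|n|}),\qquad g_2(p)=\sum_{n\in\ZZ}J_3(q^{|n|})-\frac{\log^3q}{120}.
\]
Let $H_{ab}$ be the divisor formed by the $ab$ points of the subgroup generated by $\tau/a$ and $1/b$.

\begin{lemma}\label{L:dist}
For all positive integers $a$ and $b$,
\[
\LL^E_{3,1}(H_{ab})=\frac{g_1(p^{a/b})}{b^2},\qquad
\LL^E_{3,2}(H_{ab})=\frac{g_2(p^{a/b})}{b^2}+\deg(H_{ab})\frac{\log^3q}{120}.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be $\LL_3$ or $J_3$. The relation $\sum_{\zeta^b=1}\Li_m(\zeta x)=b^{1-m}\Li_m(x^b)$ gives $\sum_{\zeta^b=1}\phi(\zeta x)=b^{-2}\phi(x^b)$. The points of $H_{ab}$ are $x=\zeta q^{l/a}$ with $\zeta^b=1$ and $0\leq l<a$. Hence the series in the definition of $\LL^E_{3,j}$ add up to $b^{-2}\sum_{n\in\ZZ}\phi(q^{|n|b/a})$. The last term of $\LL^E_{3,2}$ contributes
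\[
\frac{b\log^3q}{4}\sum_{l=0}^{a-1}\frac{l^2(a-l)^2}{a^4}=\Bigl(ab-\frac b{a^3}\Bigr)\frac{\log^3q}{120}.
\]
Replacing $q$ by $q^{b/a}$ replaces $p$ by $p^{a/b}$, so the lemma follows.
\end{proof}

For real $w$ with $0<|w|<1$, put
\[
M(w)=1+240\sum_{n\geq1}\frac{n^3w^n}{1-w^n},\qquad
\GG(w)=-\log|w|+240\sum_{n\geq1}n^2\log(1-w^n).
\]
Here $M$ is the Eisenstein series of weight four, so $M(p)=v^4M(q)$. The function $\GG$, taken from \cite{Rogers}, satisfies $w\GG'(w)=-M(w)$. Separating even and odd $n$ gives
\begin{equation}\label{E:sign}
\GG(-w)=9\GG(w^2)-4\GG(w^4)-\GG(w).
\end{equation}
We \emph{define} $g_1$ and $g_2$ on $(-1,0)$ by requiring them to satisfy \eqref{E:sign} as well.

\begin{lemma}\label{L:origin}
We have $6g_1(w)-g_2(w)=\frac{\pi^2}{10}\GG(w)$ for $0<|w|<1$.
\end{lemma}

\begin{proof}
It is enough to treat $w=p>0$. For $u\geq 0$ let
\[
f(u)=(6\LL_3-J_3)(e^{-u})=6\Li_3(e^{-u})+6u\Li_2(e^{-u})+3u^2\Li_1(e^{-u}).
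\]
The derivative telescopes to $f'(u)=-3u^2/(e^u-1)$. With $h=2\pi v$ we have $6g_1(p)-g_2(p)=\sum_{n\in\ZZ}f(|n|h)-h^3/120$, and therefore
\[
\frac{d}{dh}\bigl(6g_1(p)-g_2(p)\bigr)=-6h^2\sum_{n\geq1}\frac{n^3}{e^{nh}-1}-\frac{h^2}{40}=-\frac{h^2}{40}M(q).
\]
Since $\log p=-4\pi^2/h$, we also have
\[
\frac{\pi^2}{10}\frac{d}{dh}\GG(p)=-\frac{2\pi^4}{5h^2}M(p)=-\frac{h^2}{40}M(q).
\]
So the two sides differ by a constant. Let $h\to0$. As $f''$ is integrable on $[0,\infty)$, the trapezoidal rule gives $\sum_{n\in\ZZ}f(|n|h)=\frac2h\int_0^\infty f+O(h)$, while $\GG(p)=4\pi^2/h+o(1)$. The constant thus has the form $c/h+o(1)$, and must be zero.
\end{proof}

\section{Comparison with Mahler measures}\label{Sec:MM}

For $t=2,3,4$ let $(N,K)=(4,16),(3,27),(2,64)$, respectively, and put $\nu_t=n_t-\delta_t$. We first show that $\nu_t$ is the analytic part of $n_t$.

\begin{lemma}\label{L:Jensen}
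The function $\nu_t$ is continuous on $I_t$, and $\nu_t(s)-\log|s|$ extends to a real-analytic function of $\mu=1/s$ on $(-\infty,\frac1{4K})$. Moreover, $\delta_3>0$ on $[108,128)$ and $\delta_4>0$ on $(-16,0)$, while $\delta_t=0$ on the rest of $I_t$.
\end{lemma}

\begin{proof}
Let $t=2$ and $X=(x+x^{-1})(y+y^{-1})(z+z^{-1})$. The symmetry $x\mapsto-x$ gives $n_2(s)=m(s-X^2)=\log|s|+m(1-\mu X^2)$. The claim follows because $0\leq X^2\leq64$ on the torus.

Let $t=3$ and $c=A^2B^2\in(0,16]$, so that $s/c\geq27/4$. The function $(1+z)^3/z^2$ takes every positive value on $(-1,0)$. On $(0,\infty)$ it decreases from $\infty$ to its minimum $27/4$ at $z=2$, and then increases to $\infty$. Hence the roots of $c(1+z)^3-sz^2$ satisfy $-1<z_0<0<z_1\leq2\leq z_2$. Put $u=1/z_2$. Jensen's formula in $z$ gives
\[
\nu_3(s)=\langle\log(cz_2)\rangle=\log s-3\langle\log(1+u)\rangle,\qquad\text{where}\quad \frac{u}{(1+u)^3}=c\mu .
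\]
The map $u\mapsto u/(1+u)^3$ takes $(-1,\frac12]$ onto $(-\infty,\frac4{27}]$ and has positive derivative for $u<\frac12$. Thus $u$ is a continuous function of $c\mu$, analytic for $c\mu<4/27$, and this inequality holds for all $c\in[0,16]$ when $\mu<1/108$. Finally, $z_1>1$ exactly when $s/c<8$. This happens on a set of positive measure exactly when $s<128$.

Let $t=4$. After division by $xyz$ the polynomial is $Au+k+Bu^{-1}$, where
\[
e^{i\theta_1}=x^2/y^2,\qquad e^{i\theta_2}=z^2,\qquad u=xy/z.
\]
This substitution is a surjective endomorphism of the torus, so it preserves means. The roots of $Au^2+ku+B$ are $\rho/A$ and $B/\rho$, and the first is at least as large in modulus as the second. Jensen's formula in $u$ gives $n_4(s)=4\langle\log\max(|A|,|B|,|\rho|)\rangle$. Hence
\begin{equation}\label{E:nu4}
\nu_4(s)=4\langle\log|\rho|\rangle=\log|s|+4\Re\Bigl\langle\log\frac{1+\sqrt{1-4\kappa AB}}2\Bigr\rangle,\qquad\kappa=k^{-2}.
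\end{equation}
The last mean is holomorphic in $\kappa$ off the real rays $|\kappa|\geq1/16$, and it is continuous on $[-\frac1{16},\frac1{16}]$. It is even, by the symmetry $B\mapsto-B$, so it is an analytic function of $\mu=\kappa^2$ for $\mu<1/256$.

If $s\geq256$, then $|\rho|\geq|k|/2\geq2$, so $\delta_4(s)=0$. If $s<0$, then $\kappa$ is purely imaginary, so the square root has real part at least $1$. Thus $|\rho|\geq|k|$, with equality when $AB=0$. It follows that $\delta_4(s)=0$ if $|k|\geq2$. If $|k|<2$, the integrand of $\delta_4$ is positive near $(A,B)=(2,0)$.
\end{proof}

We next recall the classical identities that we need. For $0<\alpha<1$ put $Z=Z_t(\alpha)$ and
\[
w=q_t(\alpha)=\exp\Bigl(-\frac{2\pi}{\sqrt N}\,\frac{Z_t(1-\alpha)}{Z_t(\alpha)}\Bigr).
\]
Then $w\sim\alpha/K$ as $\alpha\to0$. The Wronskian of the hypergeometric equation and Clausen's formula \cite[Ch.~5]{BB} give
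\begin{equation}\label{E:Clausen}
\frac{d\alpha}{d\log w}=\alpha(1-\alpha)Z^2,\qquad
{}_3F_2\bigl(\tfrac1t,\tfrac12,1-\tfrac1t;1,1;4\alpha(1-\alpha)\bigr)=Z^2,
\end{equation}
the latter for $\alpha<\frac12$. Ramanujan's evaluations of $M$ (\cite[Ch.~17]{Berndt}, \cite[\S\S4, 9]{BBG}) are
\[
\begin{array}{c|ccc}
&t=2&t=3&t=4\\ \hline
M(w)/Z^4&1+14\alpha+\alpha^2&1+8\alpha&1+3\alpha\\
M(w^N)/Z^4&1-\alpha+\alpha^2/16&1-8\alpha/9&1-3\alpha/4
\end{array}
\]
In each column we read off
\begin{equation}\label{E:M}
N^2M(w^N)-M(w)=(N^2-1)(1-2\alpha)Z^4.
\end{equation}
The Jacobi nome $q_2$ extends analytically to $(-\infty,1)$, where its only zero is the simple zero at $0$. It satisfies (\cite[Ch.~17]{Berndt}, \cite[\S9]{BBG})
\begin{equation}\label{E:nome}
q_2\Bigl(\frac{\alpha}{\alpha-1}\Bigr)=-q_2(\alpha),\qquad q_4(1-r^2)=q_2\Bigl(\frac{1-r}{1+r}\Bigr)\quad(0<r<1).
\end{equation}
Allowing all $r>0$ in the second identity extends $q_4$ to $(-\infty,1)$, again analytically and with only a simple zero at $0$.

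\begin{proposition}\label{P:Mahler}
Let $s\in I_t$. Write $s=K/(\alpha(1-\alpha))$ with $\alpha\leq\frac12$, and let $w=q_t(\alpha)$. Then
\[
\nu_t(s)=\frac{N\GG(w^N)-\GG(w)}{N^2-1}.
\]
\end{proposition}

\begin{proof}
First let $\alpha>0$ be small, so that $\nu_t=n_t$. Expanding the logarithm and taking constant terms gives $n_t(s)=\log s-\sum_{n\geq1}a_n/(ns^n)$, where for $t=2,3,4$, respectively,
\[
a_n=\binom{2n}{n}^3,\qquad\binom{2n}{n}^2\binom{3n}{n},\qquad\binom{2n}{n}^2\binom{4n}{2n}.
\]
In each case $a_n=(4K)^n(\frac1t)_n(\frac12)_n(1-\frac1t)_n/n!^3$. So \eqref{E:Clausen} gives $dn_t/d\log s=Z^2$ and $d\log s/d\log w=-(1-2\alpha)Z^2$. Call the right-hand side of the proposition $R(w)$. By \eqref{E:M},
\[
\frac{d\nu_t}{d\log w}=-(1-2\alpha)Z^4=\frac{dR}{d\log w}.
\]
Now write
\[
\nu_t(s)-R(w)=\bigl(\nu_t(s)-\log|s|\bigr)-\bigl(R(w)+\log|w|\bigr)+\log|sw|.
\]
The three terms tend to $0$ with $\alpha$, so the sum vanishes for small $\alpha>0$. By Lemma~\ref{L:Jensen} and the properties of $q_t$, they are real-analytic in $\alpha$ on $(-\infty,\frac12)$ if $t=2,4$, and on $(0,\frac12)$ if $t=3$. The sum therefore vanishes on these intervals. The endpoint $\alpha=\frac12$, needed for $t=3,4$, follows by continuity.
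\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
The assertions about $\delta_t$ are in Lemma~\ref{L:Jensen}. Let $\alpha$ and $w$ be as in Proposition~\ref{P:Mahler}, and put $\Phi_j=Ng_j(w^N)-g_j(w)$. That proposition and Lemma~\ref{L:origin} give
\begin{equation}\label{E:master}
n_t(s)-\delta_t(s)=\frac{10}{(N^2-1)\pi^2}\,(6\Phi_1-\Phi_2).
\end{equation}
We show that each formula of the theorem is \eqref{E:master}.

We first express $w$ by $\tau=iv$. Consider $y^2=(x-e_1)(x-e_2)(x-e_3)$ with $e_1>e_2>e_3$. The points $(e_1,0),(e_2,0),(e_3,0)$ correspond to $\frac12,\frac{1+\tau}2,\frac\tau2$, and $v=Z_2(\lambda)/Z_2(1-\lambda)$ with $\lambda=\frac{e_1-e_2}{e_1-e_3}$ \cite[Chs.~20, 22]{WW}. Thus $\sqrt p=q_2(\lambda)$. When the roots are $1$ and $\pm r$, we have $\lambda=\frac{r-1}{2r}$ if $r>1$ and $\lambda=\frac{1-r}{1+r}$ if $r<1$. The map $\lambda\mapsto\lambda/(\lambda-1)$ interchanges these two expressions, so \eqref{E:nome} yields
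\[
q_2\Bigl(\frac{r-1}{2r}\Bigr)=\sgn(r-1)\sqrt p,\qquad q_4(1-r^2)=\sgn(1-r)\sqrt p.
\]
The definitions of $r$ say that $\alpha=\frac{r-1}{2r}$ in (i) and $\alpha=1-r^2$ in (iii). In both cases, therefore, $w=\sgn(s)\sqrt p$. In (i) we also see that $P$ corresponds to $\frac\tau2$, and that $Q$ corresponds to $\frac12$ if $s>64$ and to $\frac{1+\tau}2$ if $s<0$.

In (ii) we have $\alpha=27/r^3$, and \eqref{E:tau} says that $w=p$. The modular $j$-function at the nome $q_3(\alpha)$ equals $27(1+8\alpha)^3/(\alpha(1-\alpha)^3)$ \cite[\S\S3, 4]{BBG}. This is $r^3(r^3+216)^3/(r^3-27)^3$, the $j$-invariant of the Hesse cubic $F_s$. Hence $-1/\tau$, and so also $\tau$, is a period ratio of $F_s$.

It remains to write the divisors in terms of subgroups. Since $q$ is real, both functions $\LL^E_{3,j}$ are invariant under $x\mapsto\bar x$, and under $x\mapsto q/x$ when $|x|<1$. We may therefore identify the four points $\pm\xi\tau\pm\eta$ for real $\xi,\eta$. Then $H_{11}=(O)$, and in (ii)
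\[
H_{31}=(O)+2(Q),\qquad H_{33}=(O)+2(P)+2(Q)+4(P+Q).
\]
In (iii) we have $H_{12}=(O)+(2Q)$, $H_{21}=(O)+(P)$, and
\[
H_{22}=(O)+(P)+(2Q)+(P+2Q),\qquad H_{24}=H_{22}+2(Q)+2(P+Q).
\]
The divisor $D$ at which the theorem evaluates $\LL^E_{3,j}$ is then as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|l|r}
\text{case}&j&D&\LL^E_{3,j}(D)\\ \hline
\text{(i)},\ s>64&1,2&H_{21}-H_{12}&\frac14\Phi_j\\
\text{(i)},\ s<0&1,2&-2H_{11}+H_{12}+2H_{21}-H_{22}&\frac14\Phi_j\\ \hline
\text{(ii)}&1&-\frac12H_{11}+2H_{31}-\frac32H_{33}&\frac23\Phi_1\\
&2&\frac32H_{11}-5H_{31}+\frac32H_{33}&-\frac53\Phi_2\\ \hline
\text{(iii)},\ s\geq256&1&H_{11}-3H_{12}+2H_{22}&\frac34\Phi_1\\
&2&-2H_{11}+7H_{12}-7H_{22}+2H_{24}&-\frac{15}8\Phi_2\\ \hline
\text{(iii)},\ s<0&1&-5H_{11}+3H_{12}+3H_{21}-H_{22}&\frac34\Phi_1\\
&2&26H_{11}-16H_{12}-15H_{21}+H_{22}+4H_{24}&-\frac{15}4\Phi_2
\end{array}
\]
Every $D$ has degree zero, so by Lemma~\ref{L:dist} the last column is obtained by substituting $b^{-2}g_j(p^{a/b})$ for $H_{ab}$. For $s<0$ the comparison uses \eqref{E:sign}, by which
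\[
\Phi_j=\begin{cases}
g_j(\sqrt p)-9g_j(p)+8g_j(p^2)&\text{in (i)},\\
g_j(\sqrt p)-7g_j(p)+4g_j(p^2)&\text{in (iii)}.
\end{cases}
\]
By the table, the right-hand sides in the theorem equal $6\Phi_1-\Phi_2$ multiplied by $\frac2{3\pi^2}$ in (i), by $\frac5{4\pi^2}$ in (ii), and by $\frac{10}{3\pi^2}$ in both cases of (iii). These are the constants in \eqref{E:master} for $N=4,3,2$.
\end{proof}

The correction terms need not be small. As $s\to0^-$, \eqref{E:nu4} and the bounds $|AB|^{1/2}\leq|\rho|\leq|k|+2$ show that the trilogarithmic expression in (iii) tends to $2\langle\log|AB|\rangle=0$. The Mahler measure $n_4(s)$ tends instead to $4m(1+x+y+z)=14\zeta(3)/\pi^2$, by a formula of Smyth (see \cite{Boyd}).

\begin{thebibliography}{99}

\bibitem{Berndt} B.~C. Berndt, \emph{Ramanujan's Notebooks, Part III}, Springer, New York, 1991.

\bibitem{BBG} B.~C. Berndt, S.~Bhargava, and F.~G. Garvan, \emph{Ramanujan's theories of elliptic functions to alternative bases}, Trans. Amer. Math. Soc. \textbf{347} (1995), 4163--4244.

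\bibitem{Bertin} M.~J. Bertin, \emph{Mesure de Mahler d'hypersurfaces $K3$}, J. Number Theory \textbf{128} (2008), 2890--2913.

\bibitem{Bloch} S.~Bloch, \emph{Higher Regulators, Algebraic $K$-Theory, and Zeta Functions of Elliptic Curves}, CRM Monograph Series 11, Amer. Math. Soc., 2000.

\bibitem{BKV} S.~Bloch, M.~Kerr, and P.~Vanhove, \emph{A Feynman integral via higher normal functions}, arXiv:1406.2664.

\bibitem{BB} J.~M. Borwein and P.~B. Borwein, \emph{Pi and the AGM}, Wiley, New York, 1987.

\bibitem{Boyd} D.~W. Boyd, \emph{Speculations concerning the range of Mahler's measure}, Canad. Math. Bull. \textbf{24} (1981), 453--469.

\bibitem{Fei} J.~Fei, \emph{Mahler measure of 3D Landau--Ginzburg potentials}, Forum Math. \textbf{33} (2021).

\bibitem{GR} J.~Guillera and M.~Rogers, \emph{Mahler measure and the WZ algorithm}, arXiv:1006.1654.

\bibitem{RV} F.~Rodriguez Villegas, \emph{Modular Mahler measures I}, Topics in Number Theory (University Park, PA, 1997), Kluwer, 1999, 17--48.

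\bibitem{Rogers} M.~D. Rogers, \emph{New ${}_5F_4$ hypergeometric transformations, three-variable Mahler measures, and formulas for $1/\pi$}, Ramanujan J. \textbf{18} (2009), 327--340.

\bibitem{SamartII} D.~Samart, \emph{Three-variable Mahler measures and special values of modular and Dirichlet $L$-series}, arXiv:1205.4803.

\bibitem{Samart} D.~Samart, \emph{The elliptic trilogarithm and Mahler measures of $K3$ surfaces}, arXiv:1309.7730.

\bibitem{WW} E.~T. Whittaker and G.~N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge Univ. Press, 1927.

\bibitem{Zagier} D.~Zagier, \emph{The Bloch--Wigner--Ramakrishnan polylogarithm function}, Math. Ann. \textbf{286} (1990), 613--624.

\bibitem{ZG} D.~Zagier and H.~Gangl, \emph{Classical and elliptic polylogarithms and special values of $L$-series}, The Arithmetic and Geometry of Algebraic Cycles (Banff, 1998), Kluwer, 2000, 561--615.

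\bibitem{ZhengI} H.~Zheng, \emph{Samart's conjecture $n_4(81)=40M_7$: the exact CM evaluation and the two obstructions. A status report}, arXiv:2608.02265.

\bibitem{ZhengII} H.~Zheng, \emph{A certified continuation machine for Mahler measure identities at CM points, with twelve new proofs of conjectures of Samart}, arXiv:2609.26120.

\end{thebibliography}

\end{document}
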